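\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Self-Similar Limits of Stochastic CRNs]{Self-Similar Scaling Limits of Stochastic Chemical Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

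\begin{document}

\begin{abstract}
A stochastic chemical reaction network (CRN) with mass action kinetics and fixed rate constants is started with $N$ copies of one species and a fixed number of copies of the others. For one family of CRNs with two species, Laurence and Robert obtained an explosive scaling limit with multiplicative jumps, and suggested that such limits are widespread. We prove a limit theorem for every CRN whose other species satisfy a drift condition. With two species, this condition is the sign of one linear form in the rate constants. Among polynomial timescales, only finitely many integer powers of $N$ carry a motion. On each of them the limit is a Lamperti transform of a Markov-modulated Brownian motion, computed by an elimination algorithm. Every such process with finitely many modulating states occurs. For weakly reversible CRNs the limit is non-increasing, and convergence holds in the $M_1$ topology, also after extinction. The drift condition cannot be dropped: we give a reversible CRN with no non-constant limit on any timescale.
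\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A stochastic chemical reaction network (CRN) is given by a finite set $\mathcal R$ of reactions $r=(y_r^-,y_r^+)$ and by rate constants $\kappa_r>0$. Its state $x$ is the vector of the numbers of copies of the species. Under the law of mass action, reaction $r$ adds $y_r^+-y_r^-$ to $x$ at rate $\kappa_r x^{(y_r^-)}$, where
\[
x^{(y)}=\prod_l x_l(x_l-1)\cdots(x_l-y_l+1).
\]
We keep the network and its constants fixed, start it with $N$ copies of one species, and let $N$ go to infinity. The rates are then of many different orders in $N$, and the other species switch the reactions on and off. We want to know on which timescales the large coordinate moves, and how.

\subsection{Scaling with a Large Initial State}
Laurence and Robert~\cite{LR} developed this scaling through examples. Their main results concern the CRN
\begin{equation}\label{Bimodal}
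\emptyset \xrightleftharpoons[\kappa_1]{\kappa_0} S_1+S_2,\qquad pS_1+S_2\xrightleftharpoons[\kappa_3]{\kappa_2}pS_1+2S_2,\qquad p\ge2.
\end{equation}
\begin{enumerate}
\item From $(N,a)$, the process $(X_1(Nt)/N)$ converges to $(1-t/t_\infty)$ on $[0,t_\infty)$, where $1/t_\infty=\kappa_0(e^{\kappa_2/\kappa_3}-1)$.
\item From $(a,N)$ with $a<p$, the occupation measure of $(X_2(N^{p-1}t)/N)$ converges to that of the explosive Markov process with generator
\begin{equation}\label{GenLR}
\frac{r_1}{x^{p-1}}\int_0^1\bigl(f(xz^{\delta_1})-f(x)\bigr)\diff z,\quad r_1=\frac{\kappa_0^p}{(p-1)!\,\kappa_1^{p-1}},\quad \delta_1=\frac{\kappa_3(p-1)!}{\kappa_1}.
\end{equation}
\end{enumerate}
The two proofs are different, and both use the particular form of~\eqref{Bimodal}. The same authors found another limit with multiplicative jumps in~\cite{LR24}. They suggest in~\cite{LR} that a large class of CRNs behaves in this way. We prove a general theorem of this kind, of which (a) and (b) are two instances.

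\subsection{Multiple Timescales and Self-Similar Limits}
The general limit theorems for multiscale CRNs in~\cite{BKPR,Crudu,KK,KKP} start from a prescribed separation of timescales and from ergodic properties of the fast variables. Here the number of nested averaging steps is arbitrary, and finding the timescale is part of the problem.

Near an axis, Fan, Kim and Yuan~\cite{FKY} give polynomial lower bounds on mixing times, and an upper bound on a passage time for some cyclic CRNs. Agazzi et al.~\cite{AACLM} use iterated averaging to prove that weakly reversible CRNs with two species are positive recurrent. This is now known for any number of species, see Cappelletti and Cuniberti~\cite{CC} and Peng et al.~\cite{PDZL}. These works are concerned with bounds and stability rather than with limits of sample paths.

Self-similar limits of Markov chains go back to Lamperti, see~\cite{Lamperti} and Bertoin and Kortchemski~\cite{BK}. The closest general result is that of Haas and Stephenson~\cite{HS}. They obtain Lamperti transforms of Markov additive processes from non-increasing chains with finitely many types, under assumptions on the asymptotic form of the transition kernel. Random walks on a half strip are studied in~\cite{GW,LW} when the modulating chain has an irreducible limit. In our setting there may be infinitely many types, their limiting chain may be reducible, and no monotonicity is assumed.

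\subsection{Overview of the Paper}
Our hypothesis, introduced in Section~\ref{SecModel}, is that the axis is \emph{attractive}: the fastest reactions acting on the other species push them back when they are numerous. It always holds if these species stay bounded. With two species it is the inequality $\mu<0$ of Proposition~\ref{Two}. There is no condition on the number of species, on the size of the complexes, or on the reaction graph.

\subsubsection{General CRNs}
Let $(X_N(t))$ be the large coordinate. Theorem~\ref{Main} shows that, for every $\theta\in\Z$, the graph of $(X_N(N^\theta t)/N)$ converges in distribution to a curve
\[
s\longmapsto\left(\int_0^s c_{J(z)}e^{\theta\xi(z)}\diff z,\ e^{\xi(s)}\right),\qquad \diff\xi=b_J\diff s+\sigma_J\diff W,
\]
where $(J(s))$ is a Markov chain and $(W(s))$ is an independent Brownian motion. The multiplicative jumps come from the visits of $J$ to the states where $c=0$. By Theorem~\ref{Scales}, nothing happens between two consecutive integer powers of $N$, and only finitely many powers matter. Theorem~\ref{Converse} is the converse statement.

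\subsubsection{Weakly Reversible CRNs}
For these networks, Theorem~\ref{WR} shows that $\sigma=0$ and $b\le0$, and that the convergence holds in Skorohod's $M_1$ topology without any stopping. It relies on a bound of~\cite{PDZL} on invariant distributions. For the CRN~\eqref{Bimodal}, it extends (a) to all times and replaces occupation measures by the $M_1$ topology in (b). See Section~\ref{SecEx}.

\subsubsection{Non-Attractive Axes}
Section~\ref{SecCounter} shows that the statements are false without a hypothesis. With two species, timescales that are not integer powers of $N$ occur both for $\mu=0$ and for $\mu>0$. With six species, a reversible CRN may have no non-constant limit at all. We do not classify the limits for two species when $\mu\ge0$.

\subsubsection{The Method}
The generator is expanded as a matrix of formal series in $1/N$ whose coefficients are differential operators. Gaussian elimination removes the states in which nothing macroscopic happens, and positivity forces what remains to be of second order. The ingredients are classical: perturbed test functions~\cite{EK,KKP}, state reduction and hierarchical aggregation of Markov chains~\cite{CWSC,GTH}, and the positive maximum principle~\cite{Courrege}. Time changes that separate fast and slow periods are used for particular CRNs in~\cite{LR,LR24}.

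\section{The Mathematical Model}\label{SecModel}
\subsection{Phase and Level}
The species are $S_1,\ldots,S_m$ and the abundant species $S_*$. A state is written $(i,n)\in\N^m\times\N$. We call $i$ the \emph{phase} and $n$ the \emph{level}. With $y_r^-=(z_r,d_r)$ and $y_r^+-y_r^-=(\Delta_r,\eta_r)$, reaction $r$ is the transition
\[
(i,n)\longrightarrow(i+\Delta_r,n+\eta_r)\quad\text{at rate } k_r(i)\,n^{(d_r)},\qquad k_r(i)=\kappa_r i^{(z_r)}.
\]
We put $D=\max_r d_r$. Reaction $r$ is \emph{enabled} in phase $i$ if $k_r(i)>0$. A \emph{path} from $i$ is a finite sequence of reactions, each enabled in the phase produced by the previous ones. Its \emph{gain} is the sum of its $\eta_r$.

An initial phase $a$ is fixed, and $E$ is the set of endpoints of the paths from $a$. The process started at $(a,N)$ is $(I_N(v),X_N(v))$; the letter $v$ denotes unscaled time. For $R>0$ let
\[
H_N^R=\inf\{v:|\log(X_N(v)/N)|\ge R\}.
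\]
A quantity is \emph{negligible} if it is $O(N^{-K})$ for every $K$. We set $\ell_N=(\log N)^2$, and $\|\cdot\|$ is the sum of the coordinates.

\subsection{Attractive Axes}
Let $d(i)$ be the largest $d_r$ among the reactions that are enabled in $i$ and have $\Delta_r\ne0$. Let $\mathcal R(i)$ be the set of those attaining this maximum. If it is not empty, put
\[
k(i)=\sum_{r\in\mathcal R(i)}k_r(i),\qquad P(i,j)=\frac1{k(i)}\sum_{r\in\mathcal R(i),\ i+\Delta_r=j}k_r(i).
\]
Thus $P(i,\cdot)$ is the law of the next phase when the level is infinite.

\begin{definition}
The axis is \emph{attractive} if there are a finite set $F\subset E$ and a Lipschitz function $h$ on $E$, with $h(i)\ge1+\|i\|$, such that $\mathcal R(i)\neq\emptyset$ and
\begin{equation}\label{Drift}
Ph(i)\le h(i)-1\qquad\text{for all } i\in E\setminus F.
\end{equation}
\end{definition}

This is assumed until Section~\ref{SecCounter}. It is automatic if $E$ is finite. Sections~\ref{SecElim} and~\ref{SecScal} use only that each $k_r(i)$ is either $0$, or between a positive constant and a polynomial in $\|i\|$. Their results therefore apply to \emph{any} CRN stopped when its phase leaves a given finite set.

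\begin{proposition}[Two Species]\label{Two}
Let $m=1$ and let $E$ be infinite. Among the sources of the reactions with $\Delta_r\ne0$, let $y^\circ$ be the one for which $(d_r,z_r)$ is lexicographically largest. The axis is attractive if and only if
\[
\mu=\sum_{r:\,y_r^-=y^\circ}\kappa_r\Delta_r<0.
\]
\end{proposition}
\begin{proof}
As $i\to\infty$, the mean step of $P$ from $i$ tends to a positive multiple of $\mu$. If $\mu<0$, take $h(i)=C(1+i)$ with $C$ large.

Suppose that $\mu\ge0$ and that~\eqref{Drift} holds with $h(i)\le C(1+i)$. Enlarge $F$ so that the mean step is at least $-1/(2C)$ outside $F$. The hitting time of $F$ from $i$ has mean at most $h(i)$. Optional stopping gives $\max F\ge i-(1+i)/2$, which is false for large $i$.
\end{proof}

The next estimate is proved in the appendix.

\begin{lemma}\label{Conf}
Fix $\alpha$, $R$, $K>0$. Uniformly in the initial states with $h(i)\le\alpha\ell_N$ and $|\log(n/N)|\le R$, the following event has negligible probability: $h(I_N)$ exceeds $2\alpha\ell_N$ by time $N^K\wedge H_N^R$.
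\end{lemma}

\subsection{Modulated Curves}
\begin{definition}
Let $(J(s))$ be a Markov chain with bounded $Q$-matrix $q$ on a countable set $G$, and let $(W(s))$ be an independent Brownian motion. Let $b$, $\sigma\ge0$ and $c\ge0$ be bounded functions on $G$. The process $(\varphi(s),\xi(s))$ given by
\[
\xi(s)=\int_0^s b_{J(z)}\diff z+\int_0^s\sigma_{J(z)}\diff W(z),\qquad \varphi(s)=\int_0^s c_{J(z)}e^{\theta\xi(z)}\diff z
\]
is a \emph{modulated curve} of index $\theta$.
\end{definition}

We write $\varphi^{-1}(t)=\inf\{s:\varphi(s)>t\}$, $s_R=\inf\{s:|\xi(s)|\ge R\}$ and $\zeta=\varphi(\infty)$. The Lamperti transform of the curve is
\begin{equation}\label{Lamp}
V(t)=\exp\xi(\varphi^{-1}(t)),\qquad t<\zeta.
\end{equation}
It is self-similar: starting $\xi$ at $\log\alpha$ gives $(\alpha V(t/\alpha^\theta))$. A jump of $V$ may hide a piece of Brownian path, so $M_1$ convergence cannot hold in general. We use parametrized graphs instead, in the spirit of Chapter~15 of~\cite{Whitt}.

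\begin{definition}
Processes $(V_N(t))$ \emph{converge as curves} to $(\varphi,\xi)$ if there are non-decreasing c\`adl\`ag processes $(\lambda_N(s))$ such that, with $\lambda_N(0-)=0$:
\begin{enumerate}
\item $(\lambda_N(s),\log V_N(\lambda_N(s)))$ converges in distribution to $(\varphi(s),\xi(s))$, uniformly on compact sets;
\item for each $s_0$, the largest oscillation of $V_N$ on an interval $[\lambda_N(s-),\lambda_N(s)]$, $s\le s_0$, tends to $0$ in probability.
\end{enumerate}
\end{definition}

\section{Elimination of Phases}\label{SecElim}
In this section $\theta\in\Z$ is fixed. We work with the Markov process
\[
Y_N(v)=\bigl(I_N(v),\ \log(X_N(v)/N),\ v/N^\theta\bigr).
\]
Its coordinates are denoted by $(i,w,t)$ and its generator by $L_N$.

\subsection{Formal Series}
Put $u=1/n=e^{-w}/N$, $Z=\partial_w$ and $T=e^{\theta w}\partial_t$. As operators, they satisfy
\begin{equation}\label{Comm}
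Zu=u(Z-1),\qquad Tu=uT,\qquad ZT=T(Z+\theta).
\end{equation}
By Taylor's formula in the variable $e^w$, the translation $n\mapsto n+\eta$ has the expansion $\sh^\eta=\sum_{l\ge0}(\eta u)^l\binom Zl$. The formal expansion of $L_N$ is therefore
\[
\sL f(i)=u^\theta Tf(i)+\sum_{r}k_r(i)\,n^{(d_r)}\bigl(\sh^{\eta_r}f(i+\Delta_r)-f(i)\bigr).
\]

A real matrix $M$, indexed by two subsets of $E$, is \emph{tame} if, for each $l$, the sum $\sum_j|M(i,j)|h(j)^l$ is bounded by a polynomial in $h(i)$. Products of tame matrices converge absolutely and are tame. A \emph{series} is a formal sum $\sA=\sum_{k\ge k_0}u^kA_k$, where each $A_k$ is a finite sum of terms $M\,T^\beta Z^\alpha$ with $M$ tame. For instance, $\sL$ is a series. Series are multiplied by the rules~\eqref{Comm}. If $k_0=0$ and $A_0$ is a tame matrix with a tame inverse, the geometric series gives an inverse of $\sA$.

A \emph{test function} is a function $g(i,w,t)$, smooth in $(w,t)$, each derivative of which is bounded by a polynomial in $h(i)$ on compact sets of $(w,t)$. The coefficients of a series map test functions to test functions.

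\subsection{Reductions}
\begin{definition}
A \emph{reduction} consists of a set $G\subset E$ and an $E\times G$ series $\sU=\sum_{k\ge0}u^kU_k$ such that:
\begin{enumerate}
\item the rows of $\sU$ indexed by $G$ are those of the identity, $\sU1=1$, and $U_0$ is a stochastic matrix;
\item the rows of $\sL\sU$ indexed by $E\setminus G$ vanish.
\end{enumerate}
The other rows of $\sL\sU$ form the \emph{reduced generator} $\sL^G$.
\end{definition}

The pair $(E,\mathrm{Id})$ is the trivial reduction. To a test function $g$ on $G\times\R^2$ we associate the function $g_N=\sum_{k\le k_1}u^kU_kg$ on $E\times\R^2$. It is equal to $g$ on $G$. Given $K$, if $k_1$ is large enough, then
\begin{equation}\label{Trunc}
L_Ng_N=\sum_{k\le K}u^k(\sL\sU)_k\,g+O(N^{-K}),\qquad g_N=U_0g+O(N^{-1/2}),
\end{equation}
uniformly for $h(i)\le3\ell_N$ and $(w,t)$ in a compact set. Indeed, the finitely many omitted terms and Taylor remainders are bounded by a power of $\ell_N$ times $N^{-K-1}$, respectively $N^{-1}$. In particular $L_Ng_N=O(N^{-K})$ outside $G$. From now on $K$, and then $k_1$, are taken as large as needed.

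\begin{lemma}[Excursions Outside $G$]\label{Exc}
Let $(G,\sU)$ be a reduction and $\delta>0$. Start $Y_N$ at $(i,w,t)$, with $h(i)\le\ell_N$ and $(w,t)$ in a fixed compact set. Let $\tau$ be the first time the phase is in $G$. Let $\mathcal E$ be the event that $\tau<\infty$ and that, on $[0,\tau]$, we have $h\le2\ell_N$ and the last two coordinates move by at most $\delta$. Then, uniformly in the starting point, $\P(\mathcal E^c)$ is negligible and, for every test function $g$,
\begin{equation}\label{Rep}
g_N(i,w,t)=\E\bigl(g(Y_N(\tau))\one_{\mathcal E}\bigr)+O(N^{-K}).
\end{equation}
\end{lemma}
\begin{proof}
By compactness we may assume that $(w,t)$ lies in a fixed disc of radius $\delta/8$. The discs below have the same center. Choose $g$ independent of the phase, with values in $[0,1]$, equal to $0$ on the disc of radius $\delta/4$ and to $1$ outside the disc of radius $\delta/2$. The $U_k$ are differential operators and $\sU1=1$. Hence $g_N=0$ at the starting point, and $g_N=1$ outside the closed disc of radius $\delta/2$.

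Let $\tau'$ be the first time at which the phase is in $G$, or $h>2\ell_N$, or the process leaves the disc of radius $3\delta/4$. Since $t$ is one of the coordinates, $\tau'\le\delta N^\theta$. Dynkin's formula and~\eqref{Trunc} give
\[
\E\,g_N(Y_N(\tau'))=O(N^{\theta-K}).
\]
In the first case $g_N(Y_N(\tau'))\ge0$. The second case has negligible probability by Lemma~\ref{Conf}, and $|g_N|\le2$. In the third case $g_N(Y_N(\tau'))=1$, so its probability is $O(N^{\theta-K})$. As $K$ is arbitrary, $\P(\mathcal E^c)$ is negligible.

For a general $g$, apply Dynkin's formula at the same time $\tau'$. Outside an event of negligible probability, $\mathcal E$ holds and $\tau'=\tau$. On that event, $g_N(Y_N(\tau'))$ and $g(Y_N(\tau))\one_{\mathcal E}$ are bounded by a power of $\ell_N$. This gives~\eqref{Rep}.
\end{proof}

If row $i$ of $\sL^G$ is not zero, we write it as $u^{-\nu(i)}(\cA_i+O(u))$ with $\cA_i\ne0$. We call $\nu(i)$ its \emph{order} and $\cA_i$ its \emph{leading part}.

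\begin{proposition}[Leading Parts]\label{Lead}
For every reduction and every $i\in G$, row $i$ of $\sL^G$ is not zero, $-\theta\le\nu(i)\le\max(D,-\theta)$, and
\[
\cA_ig=\frac{\sigma_i^2}2Z^2g(i)+b_iZg(i)+c_iTg(i)+\sum_{j\ne i}q_{ij}\bigl(g(j)-g(i)\bigr)
\]
for some numbers $b_i\in\R$ and $\sigma_i$, $c_i$, $q_{ij}\ge0$.
\end{proposition}
\begin{proof}
Call $g$ admissible if $g(i,0,0)=0$ and if $g\ge0$, in all phases, on the part $t\ge0$ of a neighborhood of $(0,0)$. By~\eqref{Rep}, $g_N\ge-O(N^{-K})$ at each state reached from $(i,0,0)$ in one jump. Therefore
\begin{equation}\label{Pos}
L_Ng_N(i,0,0)\ge N^{-\theta}\partial_tg(i,0,0)-O(N^{D-K}).
\end{equation}
With $g=t$, comparison with~\eqref{Trunc} shows that the row is not zero and that $\nu(i)\ge-\theta$. The upper bound on $\nu(i)$ is read from $\sL$. Since $\partial_tg(i,0,0)\ge0$ for every admissible $g$, Relation~\eqref{Pos} also gives $\cA_ig(0,0)\ge0$.

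At $w=0$ the operator $T^\beta Z^\alpha$ is $\partial_t^\beta\partial_w^\alpha$. For every $\lambda\in\R$, the following functions are admissible:
\begin{align*}
&\one_{\{j\}}\,(1+\lambda w^\alpha t^\beta),&& j\ne i,\ (\alpha,\beta)\ne(0,0),\\
&\one_{\{i\}}\,(w^2+t+\lambda w^\alpha t^\beta),&&\alpha+2\beta\ge3.
\end{align*}
The first family shows that the off-diagonal entries of $\cA_i$ are non-negative numbers. The second shows that the diagonal entry is a combination of $1$, $Z$, $Z^2$ and $T$. The admissible functions $\one_{\{i\}}w^2$ and $\one_{\{i\}}t$ give the signs. Finally, $\sL^G1=0$ determines the constant term.
\end{proof}

We set $q_{ii}=-\sum_{j\ne i}q_{ij}$. Since $\nu$ is bounded, Relation~\eqref{Trunc} gives, with the same uniformity,
\begin{equation}\label{OnG}
L_Ng_N(i,\cdot)=n^{\nu(i)}\bigl(\cA_ig+O(N^{-1/2})\bigr),\qquad i\in G.
\end{equation}
For a \emph{fixed} phase, the errors $O(N^{-1/2})$ in~\eqref{Trunc} and~\eqref{OnG} are $O(1/N)$.

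Put $\rho_i=h(i)(1+\sigma_i^2+|b_i|+c_i+|q_{ii}|)$. The operator $\overline{\cA}$ with rows $\cA_i/\rho_i$ is the generator of $(J,\xi,\varphi)$ for a modulated curve. When $J(0)$ has law $U_0(a,\cdot)$, we call it the \emph{curve of the reduction}. The factors $\rho_i$ affect only its parametrization.

\subsection{The Algorithm}
A phase $i\in G$ is \emph{passive} if $\sigma_i=b_i=c_i=0$, and \emph{active} otherwise. A passive phase has $q_{ii}<0$, because $\cA_i\ne0$.

Let $B\subset G$ be a set of passive phases such that the block $-q_{BB}$ has a tame non-negative inverse, and let $G'=G\setminus B$. As $\nu$ takes finitely many values, $\sA=\operatorname{diag}(u^{\nu(i)})\,\sL^G$ is a series. Its block $\sA_{BB}=q_{BB}+O(u)$ is invertible. Define the $G\times G'$ series
\begin{equation}\label{Step}
\sU'=\mathrm{Id}\ \text{ on } G',\qquad \sU'=-\sA_{BB}^{-1}\sA_{BG'}\ \text{ on } B.
\end{equation}
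The rows of $\sA\sU'$ in $B$ vanish. From $\sA1=0$ we get $G'\ne\emptyset$ and $\sU'1=1$. The matrix $U'_0$ is non-negative, hence stochastic. So $(G',\sU\sU')$ is a reduction, and we say that $B$ has been \emph{eliminated}.

For $i\in G'$, the new row is $u^{-\nu(i)}(\cA_iU'_0+O(u))$. An active phase thus stays active, with the same $\nu(i)$, $\sigma_i$, $b_i$ and $c_i$. For a passive phase, $\cA_iU'_0$ may vanish. Its order then drops, and this is how slower timescales appear.

\begin{proposition}\label{Algo}
After at most $|F|+1$ eliminations, the trivial reduction becomes a reduction whose phases are all active. The curve of this reduction is almost surely unbounded.
\end{proposition}
\begin{proof}
In the trivial reduction, a phase $i\notin F$ has $\nu(i)\ge d(i)$. If $\nu(i)>d(i)$, then $q_{ij}=0$ for all $j$. Otherwise $q_{ij}=k(i)P(i,j)$ for $j\ne i$. So, if $B$ is the set of all passive phases outside $F$,
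\[
-q_{BB}=\operatorname{diag}(k(i))\,(\mathrm{Id}-P_{BB}).
\]
The increments of $h$ are bounded. For each $l\ge1$, Relation~\eqref{Drift} thus gives $Ph^{l+1}\le h^{l+1}-h^l+C_l$ outside $F$, for some $C_l>0$. The function $\psi=h^{l+1}+C_lh$ then satisfies $P\psi\le\psi-h^l$ outside $F$, and so $\sum_{k\ge0}P_{BB}^kh^l\le\psi$. Since $k(i)\ge\min_r\kappa_r$, the matrix $-q_{BB}$ has a tame non-negative inverse, and we eliminate $B$.

From then on all passive phases lie in $F$. We eliminate them one at a time until none is left. Let $(G,\sU)$ be the result.

We claim that $J$ almost surely spends an infinite time in some phase. If $i\in G\setminus F$ is not absorbing for $J$, then $q_{ij}=k(i)(PU_0)(i,j)$ for $j\ne i$. If $i\notin G\cup F$, the first term of the vanishing row $i$ of $\sL\sU$ gives $U_0(i,\cdot)=(PU_0)(i,\cdot)$. Consider the discrete chain on $E$ that stays put in the absorbing phases of $J$, and otherwise moves
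\begin{itemize}
\item according to $P$ from $E\setminus F$;
\item according to $U_0$ from $F\setminus G$;
\item like the jump chain of $J$ from $F\cap G$.
\end{itemize}
By~\eqref{Drift}, it is either absorbed or returns to $F$ infinitely often. In both cases it visits some phase of $G$ infinitely often. The columns of $U_0$ are bounded and harmonic outside $G$, so $U_0$ is its hitting distribution on $G$. Watching this chain on $G$ and deleting repetitions therefore gives the jump chain of $J$. This proves the claim.

Fix a phase $j\in G$ and a compact set. As $j$ is active, there is a duration $s_j$ with the following property. From phase $j$ and any point of the compact set, with probability bounded below, $J$ stays at $j$ for a time $s_j$ and the curve leaves the compact set during that time. If $J$ spends an infinite time at $j$, there are infinitely many such trials, and one of them succeeds.
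\end{proof}

\section{A General Scaling Picture}\label{SecScal}
\subsection{Convergence on a Given Timescale}
For $\theta\in\Z$ and $R>0$, put
\[
V_N(t)=\frac{X_N(N^\theta t)}N,\qquad V_N^R(t)=\frac{X_N(N^\theta t\wedge H_N^R)}N.
\]

\begin{proposition}\label{Conv}
For every reduction and every initial phase in $E$, the processes $(V_N(t))$ converge as curves to the curve of the reduction.
\end{proposition}
\begin{proof}
Let $\mathcal B_R=\{|w|\le R,\ t\le R\}$. Say that a \emph{failure} occurs if $h>\ell_N$ or $(w,t)\notin\mathcal B_{R+1}$. Let $\tau_N$ be the first time at which a failure occurs, or at which the phase is in $G$ and $(w,t)\notin\mathcal B_R$. Then $\tau_N\le(R+1)N^\theta$, and the mean number of jumps before $\tau_N$ is at most polynomial in $N$.

Apply Lemma~\ref{Conf}, and apply Lemma~\ref{Exc} at time $0$ and after each of these jumps. For each $\delta>0$, outside an event of negligible probability, $(w,t)$ moves by at most $\delta$ during every excursion outside $G$ begun before $\tau_N$, and there is no failure at $\tau_N$.

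We use the time change
\[
C_N(v)=\int_0^v\rho_{I_N(z)}\,X_N(z)^{\nu(I_N(z))}\one_{\{I_N(z)\in G\}}\diff z,\quad v_N(s)=\inf\{v:C_N(v)>s\}\wedge\tau_N.
\]
Let $\widehat Y_N(s)=Y_N(v_N(s))$ for $s<C_N(\tau_N)$. Afterwards, let $\widehat Y_N$ evolve with generator $\overline{\cA}$ from $Y_N(\tau_N)$, or from a fixed point in case of failure. This process takes its values in $G\times\R^2$.

Let $g$ be smooth with compact support in $G\times\R^2$. By optional sampling,
\[
g_N(Y_N(v_N(s)))-\int_0^{v_N(s)}L_Ng_N(Y_N(v))\diff v
\]
is a martingale. The time spent outside $G$ contributes $O(N^{\theta-K})$ to the integral. On $G$ we have $g_N=g$ and Relation~\eqref{OnG}. Consequently,
\[
g(\widehat Y_N(s))-\int_0^s\overline{\cA}g(\widehat Y_N(z))\diff z
\]
is a martingale, up to an error whose supremum on bounded intervals tends to $0$ in $L^1$. By~\eqref{Trunc} and~\eqref{Rep}, the law of $\widehat Y_N(0)$ converges to $U_0(a,\cdot)\otimes\delta_{(0,0)}$.

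Because of the factor $h(i)$ in $\rho_i$, the function $\overline{\cA}g$ vanishes at infinity. By Theorems~3.9.1 and~3.9.4 of~\cite{EK}, $(\widehat Y_N)$ is relatively compact for the $J_1$ topology over the one-point compactification of $G\times\R^2$. Every limit point solves the martingale problem for $\overline{\cA}$.

Let $\chi$ be a smooth cutoff equal to $1$ near $0$. The functions $\one_{\{h\le k\}}\chi(w/k)\chi(te^{-k^2})$ tend boundedly to $1$, and their images by $\overline{\cA}$ tend boundedly to $0$. So a limit point stays in $G\times\R^2$, by Theorem~4.3.8 of~\cite{EK}. There the martingale problem is well posed: the phase jumps at bounded rates, and between its jumps $w$ is a Brownian motion with drift and $t$ is an integral of $e^{\theta w}$. Hence
\begin{equation}\label{Joint}
(\widehat Y_N(s))\ \text{ converges in distribution to }\ (J(s),\xi(s),\varphi(s)).
\end{equation}
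The last two coordinates of the limit are continuous, so their convergence is locally uniform. For fixed $s_0$ and large $R$, the event $C_N(\tau_N)>s_0$ thus has probability close to $1$. It remains to take $\lambda_N=v_N/N^\theta$, with $R=R_N$ tending to infinity slowly enough.
\end{proof}

\begin{theorem}\label{Main}
Assume that the axis is attractive, and let $\theta\in\Z$.
\begin{enumerate}
\item The processes $(X_N(N^\theta t)/N)$ converge as curves to an almost surely unbounded modulated curve of index $\theta$.
\item For each $R>0$, $H_N^R/N^\theta$ converges in distribution in $[0,\infty]$ to $\varphi(s_R)$. The processes $(V_N^R(t))$ converge to
\[
V^R(t)=\exp\xi\bigl(\varphi^{-1}(t)\wedge s_R\bigr),
\]
in the sense of occupation measures, and of finite-dimensional distributions outside a countable set of times.
\end{enumerate}
\end{theorem}
Unboundedness means that the curve describes the whole evolution, until time runs out or the level ceases to be of order $N$.
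\begin{proof}
Part (a) follows from Propositions~\ref{Algo} and~\ref{Conv}. For (b), Skorohod's representation allows us to assume that the convergence in (a) is almost sure.

If $s_R=\infty$, then $\varphi(\infty)=\infty$ since the curve is unbounded, and $H_N^R/N^\theta\to\infty$. Suppose that $s_R<\infty$. This time is predictable, so $J$ is almost surely constant near it. In that phase either $\sigma>0$ or the drift points outwards, so $|\xi|$ exceeds $R$ immediately after $s_R$. For each small $\eps>0$, we get $\lambda_N(s_R-\eps)\le H_N^R/N^\theta\le\lambda_N(s_R+\eps)$ for large $N$. This proves the first assertion.

Let $t>0$ differ from $\varphi(s_R)$ and from the countably many values that $\varphi$ takes on intervals. If $t>\varphi(s_R)$, then $V_N^R(t)\to e^{\xi(s_R)}$. If $t<\varphi(s_R)$, then $t\in[\lambda_N(s_N-),\lambda_N(s_N)]$ for some $s_N\to\varphi^{-1}(t)$, and again $V_N^R(t)\to V^R(t)$. Both stated convergences follow.
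\end{proof}

\subsection{The Set of Timescales}
We say that the level is \emph{free} if, from every phase of $E$, there are two paths with the same endpoint and different gains. This excludes networks such as $\emptyset\rightleftharpoons S_1+S_*$, in which the phase determines the level.

\begin{theorem}\label{Scales}
Assume that the axis is attractive, and let $R>0$.
\begin{enumerate}
\item If $\theta\in\Z$ and $N^{\theta-1}\ll a_N\le a'_N\ll N^\theta$, the oscillation of $(X_N(v\wedge H_N^R)/N)$ on $[a_N,a'_N]$ tends to $0$ in probability.
\item For all but finitely many $\theta\in\Z$, the limit $V^R$ is almost surely constant on $(0,\infty)$.
\item If the level is free, there is an integer $\theta_*$, independent of $R$, such that $H_N^R/N^{\theta_*}$ converges in distribution to a finite random variable that is not almost surely $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We use the proof of Proposition~\ref{Conv} with the box $\mathcal B_{R+2}$, and assume that~\eqref{Joint} holds almost surely. Let $s_c$ be the first time $J$ is in $\{c>0\}$, and let $s_*=s_c\wedge s_{R+1}$. This time is finite because the curve is unbounded. Choose $s_0$ and a finite set $G_0\subset\{c=0\}$ so that, with probability close to $1$, $s_*<s_0$ and $J$ stays in $G_0$ before $s_*$.

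Let $v_N^*$ be the minimum of $v_N(s_0)$ and of the first time the phase is in $G\setminus G_0$. Take $g=t$. Then $g_N(a,0,0)=O(1/N)$. On $G_0$ we have $\cA_ig=0$, so that $L_Ng_N=n^{\nu(i)}O(1/N)$. Dynkin's formula gives $\E(v_N^*)/N^\theta=O(1/N)$, that is,
\begin{equation}\label{Gap}
\E(v_N^*)=O(N^{\theta-1}).
\end{equation}
Hence $v_N^*\le a_N$ with probability tending to $1$.

On the event above, for each $\eps>0$ and large $N$, we have $v_N(s_*-\eps)\le v_N^*$, where $v_N(s)=0$ for $s<0$. If $s_R<s_c$, this gives $H_N^R\le v_N^*$, and the stopped process is constant after $a_N$. Otherwise $s_*=s_c$, and $\varphi(s_c+\eps)>0$ gives $a_N'\le v_N(s_c+\eps)$. The oscillation on $[a_N,a'_N]$ is then asymptotically at most that of $e^\xi$ within distance $\eps$ of $s_c$. We let $\eps$ go to $0$.

(b) If $\theta<-D$, every row of $\sL$ has leading part $T$, and $\xi=0$.

Now let $\theta$ be large. Call \emph{static part} of a series what is left when the terms containing $T$ are deleted. By~\eqref{Comm}, this operation respects products. We claim that, for all large $\theta$, the algorithm can eliminate the same sets, the static parts of all series are the same, and the other terms are $O(u^{\theta-C})$ with $C$ fixed.

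The assertions about the series hold for $\sL$, whose rows outside $F$ have static parts of order at least $0$. Suppose that they hold at some stage, and consider a remaining phase of $F$. If the static part of its row is not zero, it gives the order and the leading part for all large $\theta$. If it is zero, then $\cA_i=c_iT$ and the phase is active. So the passive phases and their orders do not depend on $\theta$, and Formula~\eqref{Step} preserves the claim. There are finitely many stages.

At the end, each phase has either $c_i=0$, or a zero static part. In the second case it is absorbing and $\sigma_i=b_i=0$. So $\xi$ moves only while $\varphi=0$, which proves (b).

(c) We first show that no static part is zero. Let $i\in G$. By Lemma~\ref{Exc}, there is a path from every phase to $G$. As the level is free, some path from $i$ therefore ends in $G$ with $(\text{phase},\text{gain})\ne(i,0)$. By keeping a suitable portion of it, we may assume that its intermediate phases are outside $G$.

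From $(i,N)$ this path is followed with probability at least $N^{-C}$, for some $C$. Let $g=w^2$ in phase $i$, and $g=1$ in the other phases. Relation~\eqref{Rep}, applied after the first jump, gives $L_Ng_N(i,0,0)\ge N^{-C-3}$ for large $N$. Since $g$ does not depend on $t$, the static part of row $i$ is not zero.

Thus $c=0$ for large $\theta$, whereas $c>0$ for $\theta<-D$. Let $\theta_*$ be the largest $\theta$ for which $J$ can reach $\{c>0\}$. For this index, $\P(\varphi(s_R)>0)>0$ for every $R$. For the index $\theta_*+1$ we have $s_c=\infty$. The proof of (a) then gives $H_N^R\le v_N^*$ with probability close to $1$, and $(H_N^R/N^{\theta_*})$ is tight by~\eqref{Gap}. We conclude with Theorem~\ref{Main}.
\end{proof}

\section{Weakly Reversible CRNs}
A CRN is \emph{weakly reversible} if each reaction belongs to a directed cycle of reactions. Every path can then be undone by a path of opposite gain, and the communicating classes are closed. We denote the total jump rate in state $x$ by $\Lambda(x)$.

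We use Theorem~1.2 of Peng et al.~\cite{PDZL}. It states that a weakly reversible CRN is non-explosive and positive recurrent on each class, and that the invariant distribution of an infinite class satisfies, for each $\delta>0$,
\[
x!\,\pi(x)\le C_\delta\exp\bigl(\delta\|x\|_\infty\log(2+\|x\|_\infty)\bigr).
\]
With $\delta=1/2$, we obtain constants $C$, $\gamma>0$ such that
\begin{equation}\label{Tail}
\pi(x)\le C\exp\bigl(-\gamma\|x\|\log(1+\|x\|)\bigr).
\end{equation}
For complex balanced CRNs, such as~\eqref{Bimodal}, this bound follows from the product formula of~\cite{ACK}. The next consequence is proved in the appendix.

\begin{lemma}\label{NoReturn}
Let $\Gamma$ be an infinite class of a weakly reversible CRN. There is a constant $C_0$ such that, for every $K$,
\[
\lim_{L\to\infty}\ \sup_{x\in\Gamma,\ \|x\|\le L}\P_x\bigl(\text{the norm reaches $C_0L$ by time $L^K$}\bigr)=0.
\]
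\end{lemma}

We assume below that some path from $a$ to $a$ has a non-zero gain. For a weakly reversible CRN, this is equivalent to the level being free. Otherwise $X_N-N$ is a function of the phase. That function is $O(h)$, since~\eqref{Drift} provides a path from $i$ to $F$ of length at most $h(i)$. By Lemma~\ref{Conf}, all the limits are then equal to $1$.

\begin{theorem}\label{WR}
Assume that the CRN is weakly reversible, the axis is attractive and the level is free. Let $\theta\in\Z$, and extend the process~\eqref{Lamp} by $V(t)=0$ for $t\ge\zeta$.
\begin{enumerate}
\item We have $\sigma=0$ and $b\le0$. In particular $V$ is non-increasing.
\item The processes $(X_N(N^\theta t)/N)$ converge in distribution to $(V(t))$ for the $M_1$ topology on $(0,\infty)$, and on $[0,\infty)$ if $V(0)=1$ almost surely.
\item If $\theta=\theta_*$, then $\P(\zeta>0)>0$ and $V(t)\to0$ almost surely. If in addition $\theta_*\ge1$, then $\zeta$ is almost surely finite.
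\end{enumerate}
\end{theorem}
\begin{proof}
(a) Suppose that $\sigma_j>0$ or $b_j>0$. Started at $j$, with positive probability $J$ stays at $j$ while $\xi$ goes above $\log2$ without reaching $-\log2$. By Proposition~\ref{Conv} and~\eqref{Joint}, there are $\eps_0>0$ and $n_0$ with the following property. From $(j,n)$ with $n\ge n_0$, with probability at least $\eps_0$, the process reaches a state $(j,n')$ with $n'\ge2n$ while its level stays above $n/2$.

There is a path from $j$ to $j$ with positive gain. So, if $n_0$ is large, the class of $x_0=(j,n_0)$ is infinite and contains a state $(j,n_1)$ with $n_1\ge2n_0$. By the strong Markov property, an excursion from $x_0$ reaches level $2^k$ with probability at least a constant times $\eps_0^k$. This probability is at most the mean number of visits to such levels during an excursion,
\[
\frac1{\pi(x_0)\Lambda(x_0)}\sum_{x=(i,n),\ n\ge2^k}\pi(x)\Lambda(x).
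\]
By~\eqref{Tail}, the sum decays faster than any geometric sequence. This is a contradiction.

(b) Fix $t_0$ and $R$. As $\xi$ is non-increasing, convergence as curves shows that $V_N^R$ differs from its running minimum by $o(1)$ in probability, uniformly on $[0,t_0]$. For monotone functions, $M_1$ convergence on a compact interval is equivalent to convergence on a dense set containing the endpoints, see Corollary~12.5.1 of~\cite{Whitt}. By Theorem~\ref{Main}, the assertion therefore holds for $V_N^R$ and $V^R$.

It remains to remove the stopping. If $\zeta<\infty$, then $\xi(s)\to-\infty$, because the curve is unbounded. So $|V-V^R|\le e^{-R}$ in all cases.

A path from $a$ to $a$ has positive gain, so the states $(a,N)$ with $N$ large lie in finitely many classes, all infinite. Let $C_0\ge1$ be a constant of Lemma~\ref{NoReturn} valid for all of them. If $H_N^R\le t_0N^\theta$ then, outside an event of vanishing probability, the exit is downwards and $h(I_N(H_N^R))\le\ell_N$. The norm at that time is at most $L=2e^{-R}N$. Lemma~\ref{NoReturn} and the strong Markov property give
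\[
\lim_{N\to\infty}\P\Bigl(\sup_{t\le t_0}|V_N(t)-V_N^R(t)|>2C_0e^{-R}\Bigr)=0.
\]
We let $R$ go to infinity.

(c) By Theorem~\ref{Scales}, $\varphi(s_R)$ is finite for every $R$, and is not almost surely $0$. Since the curve is unbounded, $s_R$ is finite too. Hence $\xi(s)\to-\infty$ and $V(t)\to0$.

If $\theta_*\ge1$, then $c$ vanishes outside $F$, since the orders there are non-negative. By the proof of Proposition~\ref{Algo}, $J$ reaches a recurrent phase $j$. From then on, cut its path into cycles, each ending at the first time $J$ is at $j$ after one unit of time. The increments of $\xi$ over the cycles are i.i.d., non-positive and not almost surely $0$. The time spent in $F$ during a cycle is integrable. The mean increments of $\varphi$ over successive cycles are thus bounded by a summable geometric sequence, and $\zeta<\infty$.
\end{proof}

\section{Examples of Limits}\label{SecEx}
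\subsection{The Bi-Modal CRN}
The CRN~\eqref{Bimodal} is reversible, and the level is free along both axes. We have $\mu=-\kappa_1$ along the vertical axis and $\mu=-\kappa_3$ along the horizontal axis. Below, $f=\sU g$ and the phase is written as a subscript.

\subsubsection{Vertical Axis}
Here $S_*=S_2$, and we take $\theta=p-1$. The phases $i\ge p$ are active, with
\[
\cA_ig=-\kappa_3i^{(p)}Zg_i+\kappa_1i\,(g_{i-1}-g_i).
\]
The phases $1,\ldots,p-1$ are passive. Their elimination gives $U_0(i,0)=1$ for $i<p$. In terms of $\phi_i=\sh^if_i$, their equations are
\begin{equation}\label{Rec}
\phi_i-\phi_{i-1}=\frac{\kappa_0}{\kappa_1i(n+i)}(\phi_{i+1}-\phi_i)+O(u^{\theta+1}),\qquad 0<i<p.
\end{equation}
Since $\phi_p-\phi_{p-1}=g_p-g_0+O(u)$, row $0$ becomes
\[
u^{p-1}Tg_0+\kappa_0(\phi_1-\phi_0)=u^{p-1}\bigl(Tg_0+r_1(g_p-g_0)\bigr)+O(u^p).
\]
So time runs only in phase $0$, which is left at rate $r_1/V^{p-1}$. During a visit to phase $p$, $\xi$ decreases by an exponential variable with mean $\kappa_3p!/(\kappa_1p)=\delta_1$. This is the generator~\eqref{GenLR}.

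\subsubsection{Horizontal Axis}
Here $S_*=S_1$, and we take $\theta=1$. Row $i\ge1$ is
\[
n^{(p)}(\mathsf Bf)_i+\kappa_1in\,(\sh^{-1}f_{i-1}-f_i)+\kappa_0(\sh f_{i+1}-f_i)+uTf_i,
\]
where $\mathsf B$ is the generator on $\{1,2,\ldots\}$ with birth rates $\kappa_2i$ and death rates $\kappa_3i(i-1)$. Summing these rows with the weights $\omega_i=(\kappa_2/\kappa_3)^i/i!$ cancels $\mathsf B$.

Eliminate the phases $i\ge2$, from the top down. The weighted sum shows that row $1$ then has leading part $\kappa_1(g_0-g_1)$. We eliminate phase $1$ too, and $G=\{0\}$.

Write $f_i=g+u\psi_i+O(u^2)$ for $i\ge1$. The terms in $n^{p-1}$ give $\mathsf B\psi=0$, so $\psi_i=\psi$ does not depend on $i$. The constant term of the weighted sum gives $\omega_1\psi=-\sum_ii\omega_i\,Zg$, that is, $\psi=-e^{\kappa_2/\kappa_3}Zg$. Row $0$ is therefore
\[
uTg+\kappa_0(\sh f_1-g)=u\,(Tg-Zg/t_\infty)+O(u^2),
\]
and $V(t)=(1-t/t_\infty)^+$. Theorem~\ref{WR} now gives the following result.

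\begin{corollary}
Consider the CRN~\eqref{Bimodal}. From $(N,a)$, $(X_1(Nt)/N)$ converges in probability to $((1-t/t_\infty)^+)$, uniformly on compact subsets of $[0,\infty)$. From $(a,N)$ with $a<p$, $(X_2(N^{p-1}t)/N)$ converges in distribution, for the $M_1$ topology on $[0,\infty)$, to the process with generator~\eqref{GenLR}, started at $1$ and absorbed at $0$.
\end{corollary}

\subsection{Realization of a Given Limit}
The classes of limits in Theorems~\ref{Main} and~\ref{WR} cannot be made smaller, at least for finitely many modulating states.

\begin{theorem}\label{Converse}
Consider a modulated curve of index $\theta\in\Z$ with $G$ finite, $J(0)$ deterministic, and $(\sigma_j,b_j,c_j)\ne0$ for all $j$. Up to parametrization, it is the limit in Theorem~\ref{Main} for some CRN with $E$ finite. If $\sigma=0$ and $b\le0$, this CRN can be chosen reversible.
\end{theorem}
\begin{proof}
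Choose an integer $d\ge2$ such that $k=d+\theta\ge1$, and put $b'_j=b_j+\sigma_j^2/2$. The species are $S_*$ and $S_j$, $S'_j$ for $j\in G$. Initially there is a single molecule other than $S_*$, of type $S_{J(0)}$. The reactions are
\begin{align*}
S_j+dS_*&\xrightharpoonup{\ q_{jl}\ }S_l+(d-2)S_*,\qquad l\ne j,\\
S_j+(d+1)S_*&\xrightharpoonup{\ |b'_j|\ }S_j+(d+1+\operatorname{sgn}b'_j)S_*,\\
S_j+(d+2)S_*&\xrightharpoonup{\sigma_j^2/2}S_j+(d+2\pm1)S_*,\\
S_j+(d+k)S_*&\xrightleftharpoons[1]{\ c_j\ }S'_j+dS_*,
\end{align*}
where a line is omitted if its upper constant is $0$.

The phase of $S'_j$ is passive. Its elimination gives it the value $f'_j=\sh^kg_j+u^kTg_j+O(u^{k+1})$. So the last line contributes
\[
c_jn^{(d+k)}(\sh^{-k}f'_j-g_j)=n^d\bigl(c_jTg_j+O(u)\bigr)
\]
to row $j$. At the same order, the first three lines contribute $\sum_lq_{jl}(g_l-g_j)$, $b'_jZg_j$ and $\frac12\sigma_j^2(Z^2-Z)g_j$. The sum is the required leading part.

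If $\sigma=0$ and $b\le0$, add the reverses of the reactions in the first two lines. They contribute terms of order at most $d-1$.
\end{proof}

\section{Non-Attractive Axes}\label{SecCounter}
In this section all rate constants are equal to $1$, and $H_N=H_N^{\log2}$.

\subsection{Two Species}
For $S_1+S_*\rightharpoonup2S_1$ we have $\mu>0$. From $(1,N)$, $H_N$ is a sum of independent exponential variables with rates $k(N+1-k)$, $1\le k\le\lceil N/2\rceil$. Hence $NH_N/\log N\to1$ in probability, and Theorem~\ref{Scales}(a) fails. It also fails when $\mu=0$.

\begin{proposition}
For the CRN $\emptyset\rightleftharpoons S_1+S_*\rightleftharpoons2S_1$ started at $(0,N)$, we have $H_N\to\infty$ and $H_N/N\to0$ in probability.
\end{proposition}
\begin{proof}
The holding times in phase $0$ are independent exponential variables with mean $1$. Consider an excursion of the phase from $0$ that starts at a level in $(N/2,2N)$. Uniformly in this level, its sequence of phases converges in total variation to an excursion of the simple symmetric random walk. Such an excursion is finite, so $H_N\to\infty$.

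Fix $\eps\in(0,1)$, and call \emph{loss} an occurrence of $S_1+S_*\rightharpoonup\emptyset$. Only the input reaction increases $i+n$. So the number of losses before time $\eps N$ is at most $N/2$ plus a Poisson variable with mean $\eps N$. It is less than $2N$ with high probability.

Before $H_N$, losses occur at rate at least $N/2$ when the phase is positive. The mean time spent in positive phases before $H_N\wedge\eps N$ is thus $O(1)$. If $H_N>\eps N$ then, outside an event of vanishing probability, at least $\eps N/2$ excursions are completed by time $\eps N$.

The number of downward steps in an excursion of the random walk has infinite mean. We can therefore choose $L$ so that, for large $N$, the number of losses in an excursion, truncated at $L$, has conditional mean at least $6/\eps$. By the law of large numbers for bounded martingale differences, these excursions contain more than $2N$ losses, outside an event of vanishing probability. Hence $\P(H_N>\eps N)\to0$.
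\end{proof}

\subsection{A CRN without a Scaling Limit}
A slow reaction can detect that a faster one has run out of reactants. This device is familiar from computation with CRNs, see~\cite{SCWB}. We use it to make a counter double repeatedly:
\begin{align*}
(1)\quad& S_3+S_1+6S_*\rightleftharpoons S_3+2S_2,&(2)\quad& S_3+4S_*\rightleftharpoons S_4,\\
(3)\quad& S_4+S_2+6S_*\rightleftharpoons S_5+S_1,&(4)\quad& S_5+4S_*\rightleftharpoons S_4,\\
(5)\quad& S_4+4S_*\rightleftharpoons S_3.
\end{align*}
Initially there are $N$ copies of $S_*$, one of $S_1$ and one of $S_3$.

\begin{theorem}
For this reversible CRN, there is no sequence $(a_N)$ for which the occupation measures of $(X_N(a_Nt\wedge H_N)/N)$ converge to that of a process which is not almost surely constant on $(0,\infty)$.
\end{theorem}
\begin{proof}
Consider the following schedule of forward reactions. Round $k\ge0$ consists of $2^k$ reactions (1), one reaction (2), then $2^{k+1}$ pairs (3), (4), and finally one reaction (5).

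As long as the schedule is followed and $H_N$ is not reached, the backward reactions have total rate $O(N^2)$. The scheduled reaction has rate of order at least $N^6$ if it is (1) or (3), and the other forward reactions then have rate $O(N^4)$. Otherwise it is the only enabled forward reaction, and its rate is of order $N^4$. So each step deviates from the schedule with probability $O(N^{-2})$. There are at most $N$ steps before $H_N$, and with high probability none deviates.

Up to $O(\log N)$, the total consumption of $S_*$ goes from $26\cdot2^k$ to $32\cdot2^k$ during the reactions (1) of round $k$. It then goes to $52\cdot2^k$ during the pairs (3), (4). On the timescale $N^{-3}$, only reaction (4) takes time, and each pair consumes $10$ copies.

Let $N\to\infty$ with $N/2^{\lfloor\log_2N\rfloor}\to\alpha\in[1,2]$. By the law of large numbers, $(X_N(N^{-3}t\wedge H_N)/N)$ converges, at continuity points, to a deterministic function stopped at $1/2$. This function jumps over the intervals
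\[
\bigl(1-32\cdot2^k/\alpha,\ 1-26\cdot2^k/\alpha\bigr),\qquad k\in\Z,
\]
and solves $\dot V=-10V^4$ elsewhere.

If $a_NN^3$ tends to $0$ or to $\infty$ along a subsequence, the limit along that subsequence is constant. Otherwise $a_NN^3$ stays in a compact subset of $(0,\infty)$, and every subsequential limit is one of the functions above, with time multiplied by a constant. The closure of its range is not the same for $\alpha=1$ and for $\alpha=3/2$. So the sequence does not converge.
\end{proof}

\appendix
\section{Technical Proofs}

\begin{proof}[Proof of Lemma~\ref{Conf}]
The increments of $h$ along reactions are bounded. For small $\gamma>0$, Relation~\eqref{Drift} therefore gives $Pe^{\gamma h}\le(1-\gamma/2)e^{\gamma h}$ outside $F$.

Let $i\notin F$, $h(i)\le2\alpha\ell_N$ and $|\log(n/N)|\le R$. The reactions of $\mathcal R(i)$ have total rate at least $n^{(d(i))}\min_r\kappa_r$. The other reactions that change the phase have total rate at most $N^{d(i)-1}$ times a power of $\ell_N$. For large $N$, the generator applied to $e^{\gamma h}$ is thus non-positive at $(i,n)$. For $i\in F$ it is $O(N^D)$.

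By Dynkin's formula and Markov's inequality, the probability in question is at most
\[
e^{-2\gamma\alpha\ell_N}\bigl(e^{\gamma\alpha\ell_N}+O(N^{D+K})\bigr),
\]
which is negligible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{NoReturn}]
We first bound $\pi$ from below. The argument combines Dickson's lemma with translations of paths, as in~\cite{CC,PDZL}. Let $\Gamma_0$ be the set of coordinatewise minimal elements of $\Gamma$, and $\Gamma_1$ that of $\Gamma\setminus\Gamma_0$. Both are finite.

If $x\in\Gamma\setminus\Gamma_0$, then $x\ge x_1\ge x_0$ for some $x_1\in\Gamma_1$ and $x_0\in\Gamma_0$. Translate by $x-x_1$ fixed sequences of reactions joining $x_0$ and $x_1$ in both directions. This shows that $x-x_1+x_0$ is in $\Gamma$ and leads to $x$ in a bounded number of steps. Its norm is smaller than that of $x$.

By induction, each $x\in\Gamma$ with $\|x\|\le L$ is reached from $\Gamma_0$ in $O(L)$ steps, through states of norm $L+O(1)$. For a step from $x'$ to $x''$, invariance gives $\pi(x'')\Lambda(x'')\ge\pi(x')\min_r\kappa_r$. As $\Lambda$ has polynomial growth, there is $C_1$ such that $\pi(x)\ge e^{-C_1L\log L}$ for large $L$.

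The stationary process enters a state $x'$ at mean rate $\pi(x')\Lambda(x')$. The probability in the lemma is therefore at most
\[
\frac1{\pi(x)}\sum_{\|x'\|\ge C_0L}\pi(x')\bigl(1+L^K\Lambda(x')\bigr).
\]
By~\eqref{Tail}, this tends to $0$ as soon as $\gamma C_0>C_1$.
\end{proof}

\end{document}
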